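\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\bG}{\boldsymbol G}
\newcommand{\bT}{\boldsymbol T}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\edges}{\mathsf e}
\newcommand{\Edges}{\mathsf E}
\newcommand{\Ham}{\mathrm H}
\newcommand{\shp}{\mathsf{sp}}
\newcommand{\eps}{\varepsilon}
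\DeclareMathOperator{\Opt}{Opt}

\title[Degeneracy and transitivity in sparse ERGMs]{Degeneracy and transitivity in sparse\\ exponential random graph models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Exponential random graph models (ERGMs) are meant to describe networks that are both sparse and transitive. In applications, transitivity is modelled by rewarding each edge according to its number of shared partners. We show that no nondecreasing reward, however it depends on the number $n$ of vertices, produces graphs of vanishing edge density and non-vanishing clustering. In particular, the standard geometrically weighted model is asymptotically degenerate.

We then show that a penalty on pairs with a common neighbor, even a slowly vanishing one, removes the obstruction at bounded average degree. The threshold for sparsity becomes explicit: an edge with $j$ shared partners can have weight at most of order $n^{-2/(j+2)}$. For saturating rewards at or below this threshold, we reduce the free energy to a finite-dimensional variational problem and identify the local limit. At the threshold, typical samples consist of linearly many overlapping cliques. For the geometrically weighted model we obtain the phase diagram, the clique size as a function of the decay parameter, and consistent estimators from one sample.
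\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $\cG_n$ for the set of simple graphs with vertex set $[n]=\{1,\dots,n\}$. For $G\in\cG_n$, let $\Edges(G)$ be its edge set, $\edges(G)=|\Edges(G)|$, and let $N(v)$ be the neighborhood of a vertex $v$. The number of \emph{shared partners} of distinct vertices $u,v$ is
\[
\shp(u,v):=|N(u)\cap N(v)|.
\]
An exponential random graph model (ERGM) with Hamiltonian $\Ham:\cG_n\to\R$ assigns to $G$ the probability
\begin{equation}\label{ergm}
\frac1{Z_n}e^{\Ham(G)},\qquad Z_n:=\sum_{G\in\cG_n}e^{\Ham(G)}.
\end{equation}
These models were developed for social networks, which combine two features. They are \emph{sparse}, often with average degree of order one. They are also \emph{transitive}: two neighbors of a vertex are adjacent with probability bounded away from zero.

The obvious way to get transitivity is to reward triangles, but this makes the model collapse onto very dense graphs. The standard remedy is to let the reward saturate. In the \emph{geometrically weighted edgewise shared partner} (GWESP) model,
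\begin{equation}\label{gwesp}
\Ham(G)=\sum_{uv\in\Edges(G)}\big[\alpha+\beta f_\rho(\shp(u,v))\big],
\qquad f_\rho(j):=\frac{1-\rho^j}{1-\rho},
\end{equation}
with a decay parameter $\rho\in(0,1)$. This paper asks whether such models can be sparse and transitive as $n\to\infty$, and what their samples look like when they are.

\subsection{Previous works}

Degeneracy of the triangle model goes back to Strauss \cite{Strauss}. The statistic in \eqref{gwesp} was proposed as a cure by Snijders, Pattison, Robins and Handcock \cite{SPRH}. Its present form, and the companion statistics for degrees and for dyadwise shared partners, are described in \cite{HH,Hunter}. Support for the cure has been largely empirical. Schweinberger \cite{Sch} showed that such statistics avoid a form of instability suffered by the triangle count, but this does not describe typical samples. For sparse networks one puts $\alpha=-\log n+O(1)$; see \cite{KHM,KK} on such size offsets. Transitivity can also be obtained by confining dependence to blocks of vertices \cite{SH}.

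In the dense regime, Bhamidi, Bressler and Sly \cite{BBS} and Chatterjee and Diaconis \cite{ChDi} proved that ferromagnetic models with subgraph statistics resemble Erd\H os--R\'enyi graphs, or mixtures of them. Lubetzky and Zhao \cite{LuZh} broke this symmetry using fractional powers. For polynomially small edge density $p$, Cook and Dembo \cite{CoDe}, building on \cite{BGLZ}, showed that ferromagnetic models resemble an Erd\H os--R\'enyi graph with a planted clique, a planted hub, or both. The triangle density in their scaling is of order $p^3$, so the clustering coefficient still vanishes. They observe that these structures are unlikely to suffice for social networks, and suggest that degree constraints should produce several cliques. Recent work \cite{Chin,HL} treats the opposite regime, in which subgraphs are suppressed.

Much less is known at bounded average degree. Bordenave and Caputo \cite{BC} obtained a large deviation principle for neighborhood statistics at speed $n$. At that speed only trees are seen, since a linear number of triangles costs order $n\log n$ in entropy. For models built from degrees see also \cite{Muk}. Two lines of work are closest to ours.

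Chakraborty, van der Hofstad and den Hollander \cite{CHH1,CHH2} reward the number of \emph{vertices} lying in a triangle, with a coefficient close to $\frac13\log n$. They obtain a non-degenerate model with linearly many triangles. Their reward is exhausted once a vertex lies in one triangle, which prevents the hub phenomenon that occurs below.

Van der Hoorn, Lippner and Mossel \cite{HLM} proved that regular graphs with many triangles typically consist of disjoint cliques and an almost triangle-free part. We use their idea of exposing the vertices in random order, from which the exponent $2/(j+2)$ arises. We add an encoding that needs no bound on degrees, a stability estimate, and the analysis of the terms of order $n$, which select the typical structure.

The limits we find belong to the class of random graphs with planted cliques studied in \cite{BJR,Newman}. There the cliques are put in by hand, whereas here they emerge from the Gibbs measure.

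\subsection{Shared-partner ERGMs}

We consider Hamiltonians of the form
\begin{equation}\label{Ham}
\Ham(G)=\sum_{uv\in\Edges(G)}w(\shp(u,v))+\sum_{v\in[n]}\psi(G[N(v)])-\gamma\sum_{u<v}g(\shp(u,v)),
\end{equation}
and write $\bG$ for a sample from \eqref{ergm}. The three terms are as follows.
\begin{itemize}
\item The \emph{edgewise weight} $w:\{0,\dots,n-2\}\to\R$ may depend on $n$.
\item The \emph{egocentric potential} $\psi$ is a fixed function on isomorphism classes of finite graphs, with $|\psi|\le B$. Examples are the geometrically weighted degree statistic and the local clustering coefficient.
\item The \emph{dyadwise repulsion} has strength $\gamma\ge0$. The function $g$ is fixed, bounded and nondecreasing, with $g(0)=0$ and $g(1)=1$. Taking $g=f_\rho$ gives the geometrically weighted dyadwise statistic, with a negative coefficient.
\end{itemize}

We call the model \emph{attractive} if $w$ is nondecreasing and $\gamma=0$. This covers the triangle model and \eqref{gwesp}, for all $\alpha\in\R$, $\beta\ge0$ and $\rho$.

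\subsection{Attractive models are not transitive}

Let $X_t(G)$ be the number of edges with at least $t$ shared partners. If $G$ has degrees of order $d$ and clustering bounded below, then $X_{\eps d}(G)\ge\eps dn$ for some $\eps>0$. Our first result excludes this at every vanishing density, uniformly in $w$.

\begin{theorem}\label{thm:attr}
For $\eps\in(0,1]$ there is $C=C(\eps,B)$ such that, for every attractive model and all $1\le d<n$,
\[
\P\big(\edges(\bG)\le dn,\ X_{\eps d}(\bG)\ge\eps dn\big)\le\bigg(\frac{C}{(\log(n/d))^{\eps}}\bigg)^{dn}.
\]
\end{theorem}

In particular, for fixed $d\ge1$ and $\delta\in(0,1]$, the probability of having at most $dn$ edges, at least $\delta n$ of which lie in triangles, is at most $\exp(-\delta n\log\log n+O(n))$. No tuning of the parameters can avoid this.

\subsection{Typical structure for models with repulsion}

With repulsion, the relevant quantities are the normalized weights
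\begin{equation}\label{theta}
\theta_n(j):=w(j)+\frac{2}{j+2}\log n,\qquad \theta_n^+:=\max\Big\{0,\ \max_j\theta_n(j)\Big\}.
\end{equation}
Let $Y(G)$ be the number of vertices whose neighborhood does not induce a disjoint union of cliques. The next result also holds for arbitrary $w$.

\begin{theorem}\label{thm:nec}
Fix $\gamma>0$, $d\ge1$ and $\eps>0$. There are $c,C>0$, not depending on $w$, such that for all large $n$,
\begin{align}
\P\big(\edges(\bG)\le dn\big)&\le\exp(Cn-\theta_n^+dn),\label{nec1}\\
\P\big(\edges(\bG)\le dn,\ Y(\bG)\ge\eps n\big)&\le\exp(-cn\log n).\label{nec2}
\end{align}
\end{theorem}

Thus bounded average degree requires $\theta_n^+=O(1)$, and it forces almost every neighborhood to be a union of cliques. We now solve the model under this necessary condition, for weights that saturate.

\begin{assumption}\label{assume}
The repulsion $\gamma_n>0$ converges to some $\gamma\in[0,\infty)$, and $\gamma_n\ge n^{-o(1)}$. There are $J\ge0$ and $\eta>0$ such that $\theta_n(j)$ converges in $[-\infty,\infty)$ for each $j\le J$, and $\max_{j>J}\theta_n(j)\le-\eta\log n$ for all large $n$.
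\end{assumption}

Let $\theta(j):=\lim_n\theta_n(j)$. Define the finite set of \emph{active clique sizes} and their activities by
\begin{equation}\label{lambda}
\cK:=\{k\ge2:\theta(k-2)>-\infty\},\qquad
\lambda_k:=\frac1{(k-1)!}\exp\Big(\tbinom k2\big[\theta(k-2)-\gamma g(k-2)\big]\Big).
\end{equation}
A \emph{profile} is a vector $x\in\Z_{\ge0}^{\cK}$, recording the number of cliques of each size at a vertex. Let $\Gamma_x$ be the disjoint union, over $k\in\cK$, of $x_k$ cliques on $k-1$ vertices. Let $\omega(x)$ be the number of non-adjacent pairs in $\Gamma_x$, and set
\[
V(x):=\psi(\Gamma_x)-\gamma\,\omega(x).
\]
For $s\in\R_{\ge0}^{\cK}$ define a probability measure on profiles, with normalizing constant $\Xi(s)$, by
\begin{equation}\label{Ps}
P_s(x):=\frac{e^{V(x)}}{\Xi(s)}\prod_{k\in\cK}\frac{(\lambda_ks_k^{k-1})^{x_k}}{x_k!}.
\end{equation}
Our variational problem is
\begin{equation}\label{Phi}
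\Psi:=\max_{s}\Phi(s),\qquad \Phi(s):=\log\Xi(s)-\sum_{k\in\cK}\Big(1-\frac1k\Big)\lambda_ks_k^k.
\end{equation}
Its set of maximizers is denoted by $\Opt$. We check in Section \ref{sec:count} that $\Opt$ is a nonempty compact subset of $(0,\infty)^{\cK}$, and that for $s\in\Opt$ the mean of $x_k$ under $P_s$ is $m_k=\lambda_ks_k^k$.

For $s\in\Opt$, let $\bT_s$ be the following random rooted \emph{tree of cliques}. The root has a profile $x$ drawn from $P_s$, and lies in $x_k$ cliques of size $k$ that are otherwise disjoint. Each new vertex of a $k$-clique independently receives a profile with law $x_kP_s(x)/m_k$. One of its $k$-cliques is the one that created it, and its other cliques are attached using new vertices.

Finally, call two edges equivalent if they are joined by a chain of triangles, consecutive ones sharing an edge. The equivalence classes are the \emph{clusters} of the graph. An edge in no triangle is a cluster by itself, namely a $2$-clique.

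\begin{theorem}\label{thm:main}
Suppose Assumption \ref{assume} holds.
\begin{enumerate}
\item[(a)] $\displaystyle\lim_{n\to\infty}n^{-1}\log Z_n=\Psi$.
\item[(b)] For every $\eps>0$ and $r\ge1$ there is $c>0$ such that, for all large $n$, with probability at least $1-e^{-cn}$ some $s\in\Opt$ satisfies both of the following.
\begin{enumerate}
\item[(i)] For each $k\in\cK$, the number of clusters of $\bG$ that are $k$-cliques is within $\eps n$ of $\lambda_ks_k^kn/k$. All other clusters together have at most $\eps n$ edges.
\item[(ii)] The empirical distribution of the balls of radius $r$ in $\bG$ is within total variation distance $\eps$ of the law of the ball of radius $r$ about the root of $\bT_s$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The model therefore has bounded average degree, and it is transitive exactly when some $k\ge3$ is active.

\begin{remark}\label{rmk:poisson}
If $\gamma=0$ and $\psi=0$, then
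\[
\Phi(s)=\sum_k\lambda_k\big(s_k^{k-1}-(1-\tfrac1k)s_k^k\big).
\]
This has the unique, non-degenerate maximizer $s_k\equiv1$, and $P_s$ is a product of Poisson$(\lambda_k)$ laws. Every finite set $\cK$ and all positive $\lambda_k$ can occur. By dominated convergence, $\Phi$ varies continuously in $C^2_{\mathrm{loc}}$ with the parameters. Hence the maximizer remains unique, and depends continuously on the parameters, when $\gamma$ and $B$ are small.
\end{remark}

\subsection{Geometrically weighted models}

We specialize to \eqref{gwesp} with the usual offset. Fix $\rho\in(0,1)$ and $a\in\R$, and let
\begin{equation}\label{wgw}
w(j)=-\log n+a+\beta_nf_\rho(j).
\end{equation}
Without repulsion, the model passes directly from having almost no edges in triangles to having unbounded average degree.

\begin{cor}\label{cor:pure}
Take \eqref{wgw} with $\beta_n\ge0$ and no repulsion.
\begin{enumerate}
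\item[(a)] If $\limsup\beta_n/\log\log n<1-\rho$, then with probability tending to one $\bG$ has $O(n)$ edges, and $o(n)$ of them lie in triangles.
\item[(b)] If $\liminf\beta_n/\log\log n>1-\rho$, then $\edges(\bG)/n\to\infty$ in probability.
\end{enumerate}
\end{cor}

Repulsion moves the threshold to order $\log n$ and opens a transitive window there. Put $\rho_2=0$, and for $k\ge3$ define $\rho_k\in(0,1)$ by
\begin{equation}\label{rhok}
\sum_{i=1}^{k-2}\rho_k^{-i}=\frac{(k-2)(k+1)}2.
\end{equation}
Thus $\rho_3=\frac12$ and $\rho_4=(1+\sqrt{21})/10$, and we shall see that $\rho_k\uparrow1$.

\begin{cor}\label{cor:gw}
Take \eqref{wgw} with fixed $\gamma>0$, and let $\rho\in(\rho_{k-1},\rho_k)$ for some $k\ge3$. Write
\[
\beta_n=\beta_c\log n+b_n,\qquad \beta_c:=\frac{k-2}{k\,f_\rho(k-2)}.
\]
\begin{enumerate}
\item[(a)] If $b_n\to-\infty$, then Theorem \ref{thm:main} applies with $\cK=\{2\}$. The local limit is a tree.
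\item[(b)] If $b_n\to b\in\R$, then Theorem \ref{thm:main} applies with $\cK=\{2,k\}$, $\theta(0)=a$ and $\theta(k-2)=a+bf_\rho(k-2)$. The graph consists of linearly many single edges and linearly many $k$-cliques, up to $o(n)$ edges.
\item[(c)] If $b_n\to+\infty$, then $\edges(\bG)/n\to\infty$ in probability.
\item[(d)] In case (b), let $\psi(\Gamma)=\xi f_{\rho'}(|\Gamma|)$ be the geometrically weighted degree potential, where $|\Gamma|$ is the number of vertices of $\Gamma$. If $\rho$, $\rho'\in(0,1)$ and $g$ are known, then $(a,b,\gamma,\xi)$ can be estimated consistently from one sample.
\end{enumerate}
Parts (a) and (b) also hold for any sequence $\gamma_n$ as in Assumption \ref{assume}.
\end{cor}

For example, let $\rho<\frac12$, $\psi=0$, $\gamma_n=1/\log n$ and $\beta_n=\frac13\log n+b$. Then the average degree converges to $e^a+e^{3(a+b)}$, and the fraction of edges in triangles converges to $e^{3(a+b)}/(e^a+e^{3(a+b)})$. Every positive average degree and every fraction in $(0,1)$ is attained in this way.

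\subsection{Discussion and future directions}

Saturating the triangle reward does not by itself cure degeneracy in the limit. One must also suppress hubs, and the dyadwise statistic of \cite{SPRH} does this. The size offset $-\log n$ per edge should then be replaced by $-\frac2{j+2}\log n$ for an edge with $j$ shared partners. The outcome agrees with the suggestion in \cite{CoDe} that controlling degrees produces multiple cliques. On the other hand, \eqref{nec2} shows a limitation of these models: whatever $w$ is, they cannot produce the overlapping neighborhoods of a geometric graph.

Our statements are asymptotic, and $\log\log n$ grows slowly. They do not say that \eqref{gwesp} fits a given network of moderate size badly. In fact, without repulsion the transitive phase reappears after conditioning on a mild degree bound (Remark \ref{rmk:cap}). It would be interesting to show that this phase is metastable for Glauber dynamics.

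We leave open the typical structure in the non-sparse phases, the effect of cliques of unbounded size (which Assumption \ref{assume} excludes), and an analogue of Theorem \ref{thm:main} for growing degrees.

\subsection{Notational conventions}

Positive constants $c,C$ may change from line to line. They may depend on the fixed parameters, but never on $n$. We write $f\asymp f'$ if $cf'\le f\le Cf'$. For an edge $e=uv$ we write $\shp(e)=\shp(u,v)$. For a profile $x$, we put $|x|=\sum_kx_k$ and $x!=\prod_kx_k!$.

\subsection{Organization of the paper}

Section \ref{sec:ideas} explains the main ideas. Theorem \ref{thm:attr} is proved in Section \ref{sec:attr}. Section \ref{sec:entropy} develops the entropy bound and its stability form, and proves Theorem \ref{thm:nec}. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and the corollaries in Section \ref{sec:gw}.

\section{Proof ideas}\label{sec:ideas}

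\subsection{Hubs}

Consider bounded degrees, and write $q_j=e^{w(j)}$. Joining $j+1$ vertices to all others costs at most about $(j+1)n\log n$ in log-weight. It gives every edge at least $j$ shared partners, so the remaining pairs then contribute about $n^2q_j/2$ to $\log Z_n$. An attractive model can therefore be sparse only if $q_j=O(j\log n/n)$ for $j\ge1$. By contrast, linearly many separate triangles need $q_1$ of order $n^{-2/3}$.

To prove Theorem \ref{thm:attr} we must show that no arrangement of triangles bridges this gap. We split the vertices by degree, as is common in upper tail problems \cite{BGLZ}. Edges supported by vertices of low degree have little entropy. Edges supported by vertices of high degree are paid for by the edges to those vertices.

\subsection{The exponent $2/(j+2)$}

A $k$-clique has order $n^k$ placements and $\binom k2$ edges, each with $k-2$ shared partners. It occurs linearly often when each edge has weight $n^{-2/k}$. With these weights other small clusters are rarer. For example, two triangles sharing an edge have total weight of order $n^{4-8/3-1/2}=n^{5/6}$.

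Large clusters cannot be examined one at a time. Instead we expose the vertices in random order, and pay a factor $n$ only once for each connected component of a vertex's earlier neighborhood. The rest of that neighborhood is found by local search, and the repulsion pays for the search. The mean number of components is at most $\sum_e2/(\shp(e)+2)$. For clusters that are not cliques and have bounded $\shp$, it is smaller by a fixed fraction of the number of edges.

\subsection{The terms of order $n$}

The gain just described shows that all clusters other than small cliques change $Z_n$ by a factor $e^{o(n)}$. What remains is a hypergraph of cliques without short cycles. On such graphs the Hamiltonian is a function of the vertex profiles, and a configuration model gives \eqref{Phi}.

\section{Attractive models: proof of Theorem \ref{thm:attr}}\label{sec:attr}

Put $p=d/n$ and $L=\log(1/p)$. We may assume $p\le p_0$ for a small $p_0=p_0(\eps)$, since otherwise the bound is trivial for large $C$. Call an edge \emph{embedded} if it has at least $\eps d$ shared partners, and write $X=X_{\eps d}$. Set
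\[
q_j:=e^{w(j)},\qquad \bar q_j:=\frac{\max(d,jL)}n,\qquad \Lambda:=\max\Big\{1,\ \max_j\frac{q_j}{\bar q_j}\Big\}.
\]
The potential $\psi$ changes each weight by a factor of at most $e^{Bn}\le e^{Bdn}$. The two lemmas below therefore give
\begin{equation}\label{attr.main}
\E\big[L^{X(\bG)}\mathbf 1_{\{\edges(\bG)\le dn\}}\big]\le(C/\Lambda)^{dn}.
\end{equation}
The theorem follows by Markov's inequality.

\begin{lemma}\label{lem:hubs}
If the model is attractive and $\psi=0$, then $Z_n\ge C^{-dn}\Lambda^{2dn}$.
\end{lemma}

\begin{proof}
The empty graph gives $Z_n\ge1$, so we may assume $\Lambda\ge100$. Choose $j$ with $q:=q_j=\Lambda\bar q_j$. If $j>n/4$, then $q\ge\Lambda L/4\ge\Lambda$, and the complete graph has weight at least $\Lambda^{\binom n2}\ge\Lambda^{2dn}$.

Suppose $j\le n/4$. Fix a set of $j+1$ vertices if $j\ge1$, and take the empty set if $j=0$. In any graph containing all edges that meet this set, every edge has at least $j$ shared partners. The set has at most $2j\le n/2$ vertices. Summing over the other edges and using monotonicity,
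\[
Z_n\ge\min(1,q)^{2jn}(1+q)^{n^2/10}.
\]
If $q\le1$, then $q\ge p$ gives $2jn\log(1/q)\le2jnL\le2n^2q/\Lambda$. Hence
\[
\log Z_n\ge n^2q\Big(\frac1{20}-\frac2\Lambda\Big)\ge\frac{\Lambda dn}{40}\ge(2\log\Lambda-C)dn.
\]
If $q>1$, then $\Lambda\le q/p$ gives $2dn\log\Lambda\le2n^2p(\log q+L)$. For small $p_0$ this is at most $\frac1{10}n^2\log(1+q)\le\log Z_n$.
\end{proof}

\begin{lemma}\label{lem:count}
For $1\le d\le p_0n$,
\[
\sum_{G:\,\edges(G)\le dn}L^{X(G)}\prod_{e\in\Edges(G)}\bar q_{\shp(e)}\le C^{dn}.
\]
\end{lemma}

\begin{proof}
Fix $G$ with at most $dn$ edges. Call a vertex \emph{heavy} if its degree exceeds $D:=dp^{-1/4}$, and \emph{light} otherwise. Let $h_v$ be the number of heavy neighbors of $v$, and put
\[
d_v:=\max(d,\deg v),\qquad z_{uv}:=\frac{d_ud_v}{dn}.
\]
Then $\sum_vd_v\le3dn$. For an edge $e=uv$ with $j=\shp(e)$, define
\[
\chi(e):=L^{\mathbf 1\{j\ge\eps d\}}\,\frac{\bar q_j}{z_{uv}}
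=L^{\mathbf 1\{j\ge\eps d\}}\,\frac{d\max(d,jL)}{d_ud_v}.
\]
Both $j$ and $d$ are at most $\min(d_u,d_v)$, so
\begin{equation}\label{chi}
\chi(e)\le\frac{L^2d}{\max(d_u,d_v)}\le L^2.
\end{equation}
We divide the edges into four types.

\emph{Type I: some endpoint is heavy.} By \eqref{chi}, $\chi(e)\le L^2p^{1/4}\le p^{1/8}$.

\emph{Type II: both endpoints are light and $j\le d/L$.} Since $1/L<\eps$, the edge is not embedded, and $\chi(e)\le1$.

\emph{Type III: both endpoints are light, $j>d/L$, and at least half of the shared partners are heavy.} Here $j\le2\min(h_u,h_v)$. Put $y_v:=\max(1,Lh_v/d_v)$. If $e$ is not embedded, then $\chi(e)\le2Lh_u/d_u\le2y_uy_v$. If $e$ is embedded, then $d\le j/\eps$, so
\[
\chi(e)\le\frac{L^2j^2}{\eps d_ud_v}\le\frac4\eps\,y_uy_v.
\]
Using $\max(1,t)\le8e^{t/8}$, we find that the product of $\chi(e)$ over type III edges is at most
\[
(4/\eps)^{dn}\prod_{v\text{ light}}y_v^{d_v}\le C^{dn}\prod_{v\text{ light}}p^{-h_v/8}.
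\]
Now $\sum_{v\text{ light}}h_v$ is at most the number of type I edges. Hence the product of $\chi(e)$ over types I, II and III is at most $C^{dn}$.

\emph{Type IV: all remaining edges.} Let $A$ be the set of these edges. Each $e\in A$ has $t_e>d/(2L)$ light shared partners, and in particular $t_e\ge1$. Color the edges of $G$ red or blue, independently and uniformly. Let $S$ be the set of blue $e\in A$ for which at least $t_e/8$ light vertices are joined to both ends by red edges.

The number of such vertices is binomial with parameters $t_e$ and $\frac14$. By the Paley--Zygmund inequality it is at least $t_e/8$ with probability at least $\frac1{20}$. We can therefore fix a coloring with $|S|\ge|A|/40$. Every pair in $S$ has at least $d/(16L)$ light common neighbors in $G':=G\setminus S$.

For $e\in S$ we replace the reference weight $z_e$ by $z_0:=p^{1/4}/L$. Since $\bar q_{\shp(e)}\le DL/n=p^{3/4}L$, we have $L\bar q_{\shp(e)}/z_0\le L^2\cdot Lp^{1/2}$. Using \eqref{chi} on $A\setminus S$, the product of all the ratios over $A$ is at most
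\[
L^{2|A|}(Lp^{1/2})^{|A|/40}\le1
\]
for small $p_0$. Altogether,
\begin{equation}\label{pointwise}
L^{X(G)}\prod_{e\in\Edges(G)}\bar q_{\shp(e)}\le C^{dn}z_0^{|S|}\prod_{e\in\Edges(G')}z_e.
\end{equation}

We sum \eqref{pointwise} first over $S$, then over $G'$, and finally over the degree sequence of $G$. Given the degree sequence and $G'$, the number of pairs that can belong to $S$ is at most
\[
\frac{16L}d\sum_{v\text{ light}}\binom{\deg v}2\le16LDn=\frac{16dn}{z_0}.
\]
Thus $\sum_Sz_0^{|S|}\le e^{16dn}$. Given the degree sequence,
\[
\sum_{G'}\prod_{e\in\Edges(G')}z_e\le\exp\Big(\sum_{u<v}z_{uv}\Big)\le e^{9dn/2}.
\]
There are at most $2^{n+2dn}$ degree sequences, and the lemma follows.
\end{proof}

\section{Stability for the entropy of graphs with many triangles}\label{sec:entropy}

\subsection{An encoding inequality}

Given a linear order $\prec$ on $[n]$, let $N^\prec(v)$ be the set of neighbors of $v$ that precede it. Let $\kappa^\prec(G)$ be the sum over $v$ of the number of connected components of $G[N^\prec(v)]$. Write $\kappa(G)$ for its average over all orders, and note that $\kappa(G)\le\edges(G)$. Let
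\[
R(G):=\#\{u<v:\shp(u,v)\ge1\}\le\sum_{u<v}g(\shp(u,v)).
\]

\begin{lemma}\label{lem:encode}
For $z>0$ and $\delta\in(0,1)$,
\[
\sum_{G\in\cG_n}z^{\kappa(G)}\delta^{\edges(G)}(1-\delta)^{R(G)}\le e^{zn^2/2}.
\]
\end{lemma}

\begin{proof}
By Jensen's inequality and symmetry, it suffices to prove this with $\kappa^\prec$ in place of $\kappa$, where $\prec$ is the usual order.

Generate a random graph by adding the vertices one at a time. When $v$ arrives, join it to each earlier vertex independently with probability $z/(1+z)$, and call these neighbors \emph{seeds}. Then repeat the following step for as long as possible. Take the least earlier vertex that is not a seed, has not been tested for $v$, and is adjacent to a current neighbor of $v$. Test it, joining it to $v$ with probability $\delta$.

A given graph $G$ is produced if, for each $v$, the seeds are the least vertices of the components of $G[N^\prec(v)]$ and all tests agree with $G$. At most $\edges(G)$ tests are positive. A negative test concerns a pair with a common neighbor, and no pair is tested twice. So $G$ has probability at least
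\[
(1+z)^{-\binom n2}z^{\kappa^\prec(G)}\delta^{\edges(G)}(1-\delta)^{R(G)}.
\]
These probabilities sum to at most one.
\end{proof}

\subsection{The case of near-equality}

Call an ordered pair $(v,u)$ of adjacent vertices \emph{exposed} if $G[N(v)]$ contains an induced path on three vertices that starts at $u$. Set
\[
\sigma(G):=\sum_{(v,u)\text{ exposed}}(\shp(u,v)+3)^{-3}.
\]
Apart from the term $\sigma$, the next bound is a Caro--Wei type average \cite{AS}, similar to the one used in \cite{HLM}.

\begin{lemma}\label{lem:kappa}
For every graph $G$,
\[
\kappa(G)+\sigma(G)\le\sum_{e\in\Edges(G)}\frac2{\shp(e)+2}.
\]
\end{lemma}

\begin{proof}
For $u\in N^\prec(v)$, let $\ell(v,u)$ be the size of the component of $u$ in $G[N^\prec(v)]$. Then
\[
\kappa(G)=\sum_{v}\sum_{u\in N(v)}\E\bigg[\frac{\mathbf 1\{u\prec v\}}{\ell(v,u)}\bigg],
\]
with the order chosen uniformly. Fix $(v,u)$ with $j$ shared partners, and let $I$ be the number of them that precede $v$. If $u\prec v$, then $\ell(v,u)\ge1+I$. For $0\le i\le j$,
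\[
\P(u\prec v,\ I=i)=\frac1{j+2}\cdot\frac{i+1}{j+1}.
\]
Hence the term $(v,u)$ is at most $\sum_{i=0}^j\frac1{(j+2)(j+1)}=\frac1{j+2}$.

If $(v,u)$ is exposed, let $u'$ be the other end of an induced path as in the definition. With probability $1/(j+3)$, the vertex $v$ comes after $u$, $u'$ and all $j$ shared partners. In that case $1+I=j+1$, while $\ell(v,u)\ge j+2$. This improves the bound by at least $\frac1{(j+1)(j+2)(j+3)}\ge(j+3)^{-3}$. Summing over both orientations of every edge gives the lemma.
\end{proof}

Given $J\ge0$, call an edge \emph{costly} if it has more than $J$ shared partners or one of its orientations is exposed.

\begin{lemma}\label{lem:costly}
Suppose no cluster of $G$ is a clique on at most $J+2$ vertices. Then $G$ has at least $\edges(G)/(2J+1)$ costly edges.
\end{lemma}

\begin{proof}
An edge with at most $J$ shared partners lies in a triangle with at most $2J$ other edges. So it suffices to show that each non-costly edge $uv$ lies in a triangle with a costly edge that has at most $J$ shared partners.

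Let $Q$ consist of $u$, $v$ and their shared partners, so that $|Q|\le J+2$. Neither orientation of $uv$ is exposed. Therefore, for each $y\in Q\setminus\{u,v\}$, all shared partners of $uy$ and of $vy$ lie in $Q$. In particular $\shp(v,y)\le J$. It remains to find such a $y$ for which $vy$ has an exposed orientation.

If $Q$ is not a clique, it contains non-adjacent $y,y'\notin\{u,v\}$. The induced path $y,u,y'$ in $N(v)$ shows that $(v,y)$ is exposed.

If $Q$ is a clique, then by hypothesis it is not a whole cluster. So some edge $yy'$ of $Q$ has a shared partner $y''\notin Q$. By the second paragraph, $y,y'\notin\{u,v\}$, and $y''$ is not adjacent to $v$. The induced path $v,y',y''$ in $N(y)$ shows that $(y,v)$ is exposed.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nec}}

Constants in this proof do not depend on $w$. By \eqref{theta} and Lemma \ref{lem:kappa},
\[
\Ham(G)\le Bn+\theta_n^+\edges(G)-(\kappa(G)+\sigma(G))\log n-\gamma R(G).
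\]
Lemma \ref{lem:encode} with $z=1/n$ and $\delta=1-e^{-\gamma}$ gives
\begin{equation}\label{nec.up}
\sum_{G:\,\edges(G)\le dn}n^{\sigma(G)}e^{\Ham(G)}\le\exp(\theta_n^+dn+Cn).
\end{equation}
We claim that
\begin{equation}\label{nec.low}
Z_n\ge\exp(2\theta_n^+dn-Cn).
\end{equation}
The empty graph proves this when $\theta_n^+$ is bounded by a constant. So assume that $\theta_n^+=\theta_n(k-2)$ for some $2\le k\le n$, and that this number is large.

Suppose first that $k>8d+1$. Consider unions of $t=\lfloor n/k\rfloor$ vertex-disjoint $k$-cliques. Their number is
\[
\frac{n!}{(n-tk)!\,k!^t\,t!}\ge n^{t(k-1)}(ek)^{-tk}.
\]
Each has $\Ham\ge t\binom k2(\theta_n^+-\gamma\|g\|_\infty)-t(k-1)\log n-Bn$. Since $k\log(ek)\le4\binom k2$, we get
\[
\log Z_n\ge t\tbinom k2(\theta_n^+-C)-Bn.
\]
As $t\binom k2\ge n(k-1)/4\ge2dn$, this proves \eqref{nec.low}.

Suppose now that $k\le8d+1$. Put $\ell=\lceil10d\rceil$ and $t=\lfloor\ell n/(2k)\rfloor$. Add $t$ cliques of size $k$ one at a time. Each is placed on vertices that lie in fewer than $\ell$ earlier cliques and are at pairwise distance at least $3$. At least $n/2$ vertices are always available, and degrees stay bounded. So for large $n$ there are at least $(n/3)^k/k!$ choices at each step.

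The chosen cliques are exactly the clusters of the resulting graph. We thus obtain at least $n^{t(k-1)}e^{-Cn}$ graphs, each with $\Ham\ge t\binom k2\theta_n^+-t(k-1)\log n-Cn$. Again $t\binom k2\ge2dn$, and \eqref{nec.low} follows.

Dividing \eqref{nec.up} by \eqref{nec.low} gives \eqref{nec1}. For \eqref{nec2}, suppose $\edges(G)\le dn$ and $Y(G)\ge\eps n$. At least $\eps n/2$ of the vertices $v$ counted by $Y$ have degree at most $4d/\eps$. Each of them belongs to an exposed pair $(v,u)$. Hence $\sigma(G)\ge cn$, and \eqref{nec2} follows from the same two estimates. \qed

\section{Free energy and typical structure: proof of Theorem \ref{thm:main}}\label{sec:main}

A \emph{short cycle} in a hypergraph consists of distinct vertices $v_1,\dots,v_\ell$ and distinct hyperedges $A_1,\dots,A_\ell$, with $2\le\ell\le4$, such that $v_i,v_{i+1}\in A_i$ (indices modulo $\ell$). Consider hypergraphs on $[n]$ that have no short cycles and whose hyperedge sizes lie in $\cK$. Let $\cC_n$ be the set of graphs obtained from them by replacing each hyperedge with a clique.

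The clusters of $G\in\cC_n$ are precisely these cliques. We write $x(v)$ for the profile of $v$, so that $G[N(v)]$ is isomorphic to $\Gamma_{x(v)}$. Let $\Ham_t$ denote \eqref{Ham} with repulsion strength $t$, so that $\Ham=\Ham_{\gamma_n}$.

\subsection{Reduction to cliques without short cycles}

\begin{lemma}\label{lem:reduce}
There is a sequence $0\le t_n\to\gamma$, and for each $G\in\cG_n$ a union $G^\circ\in\cC_n$ of clusters of $G$, such that uniformly over $\cE\subseteq\cC_n$,
\[
\sum_{G:\,G^\circ\in\cE}\exp\big(\Ham(G)+\edges(G)-\edges(G^\circ)\big)\le e^{o(n)}\sum_{G\in\cE}e^{\Ham_{t_n}(G)}.
\]
\end{lemma}

\begin{proof}
Let $G''$ be the union of the clusters of $G$ that are not cliques on at most $J+2$ vertices. Among the clique clusters with size in $\cK$, choose a maximal family of short cycles, no two of which share a clique. Let $G'$ consist of the cliques in this family, together with the clique clusters on at most $J+2$ vertices whose size is not in $\cK$. The remaining clusters form a graph $G^\circ\in\cC_n$.

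Put
\[
\eta':=\frac{\min\{\eta,(J+3)^{-3}\}}{2J+1},\qquad t_n:=(1-n^{-\eta'/8})\gamma_n,
\]
and let $W(\cdot)$ denote the first sum in \eqref{Ham}. We treat the three terms of \eqref{Ham} in turn.

First, the shared partners of an edge are determined by its cluster, so $W(G)=W(G^\circ)+W(G')+W(G'')$. Second, if $v$ meets no edge of $G'\cup G''$, then its neighborhood induces the same graph in $G$ and in $G^\circ$. This is because an edge between two neighbors of $v$ lies in the same cluster as an edge at $v$. Third, since $g$ is nondecreasing, the dyadwise sum for $G$ is at least that for $G^\circ$, and also at least $R(G'')$.

With $M:=4B+1$, it follows that
\begin{multline}\label{split}
\Ham(G)+\edges(G)-\edges(G^\circ)\le\Ham_{t_n}(G^\circ)+\big[W(G')+M\edges(G')\big]\\
+\big[W(G'')+M\edges(G'')-n^{-\eta'/8}\gamma_nR(G'')\big].
\end{multline}
It suffices to show that the exponential of each bracket sums to $e^{o(n)}$.

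In the first bracket, a $k$-clique contributes the factor $n^{1-k}\exp\big(\binom k2[\theta_n(k-2)+M]\big)$. For $k\notin\cK$ this is $o(n^{1-k})$, so all such cliques have total weight $o(n)$. There are at most $\prod_in^{k_i-1}$ short cycles with hyperedge sizes $k_1,\dots,k_\ell$, so all short cycles have total weight $O(1)$. The sum over $G'$ is at most the exponential of these two totals, which is $e^{o(n)}$.

For the second bracket, recall that $\theta_n(j)\le C$ for $j\le J$ and $\theta_n(j)\le-\eta\log n$ for $j>J$. Lemmas \ref{lem:kappa} and \ref{lem:costly} give
\[
W(G'')\le-\big(\kappa(G'')+\eta'\edges(G'')\big)\log n+C\edges(G'').
\]
Take $z=n^{-1-\eta'/4}$ and $\delta=n^{-\eta'/4}$. Since $\kappa\le\edges$, we have $n^{-\kappa}\le z^{\kappa}n^{\eta'\edges/4}$. For large $n$ we also have $n^{-\eta'/8}\gamma_n\ge2\delta$ and $e^{-2\delta}\le1-\delta$. So the exponential of the second bracket is at most
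\[
z^{\kappa(G'')}\delta^{\edges(G'')}(1-\delta)^{R(G'')}.
\]
By Lemma \ref{lem:encode}, its sum is at most $\exp(n^{1-\eta'/4})$.
\end{proof}

\subsection{Counting by profiles}\label{sec:count}

We first verify the facts about \eqref{Phi} stated in the introduction. Since $V\le B$,
\begin{equation}\label{coercive}
\Phi(s)\le B+\sum_k\lambda_k\big(s_k^{k-1}-(1-\tfrac1k)s_k^k\big),
\end{equation}
so $\Opt$ is nonempty and compact. Regard $\Xi$ as a function of the variables $y_k=\lambda_ks_k^{k-1}$, and put $A_k=\partial_{y_k}\log\Xi$. This function is continuous and strictly positive, and
\[
\partial_{s_k}\Phi=(k-1)\lambda_ks_k^{k-2}(A_k-s_k).
\]
Hence every maximizer has $s_k=A_k>0$, and the mean of $x_k$ is $y_kA_k=\lambda_ks_k^k$.

Now let $0\le t_n\to\gamma$. Define $\lambda_{k,n}$, $V_n$, $P_{n,s}$ and $\Phi_n$ by \eqref{lambda}--\eqref{Phi}, with $(\theta_n,t_n)$ in place of $(\theta,\gamma)$. By dominated convergence, $\Phi_n\to\Phi$, and $P_{n,s}\to P_s$ in total variation, locally uniformly in $s$. The bound \eqref{coercive} holds for $\Phi_n$ with $\lambda_{k,n}$ in place of $\lambda_k$.

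For a sequence of profiles $\bx=(x(v))_{v\in[n]}$, put $M_k=\sum_vx_k(v)$. We consider only sequences for which $k$ divides $M_k$ for all $k\in\cK$. Define $s=s(\bx)$ by
\[
M_k=n\lambda_{k,n}s_k^k.
\]
In a graph $G\in\cC_n$, a pair inside a $k$-clique cluster has $k-2$ shared partners, and every other pair has at most one. So if $G$ has profile sequence $\bx$, then
\begin{equation}\label{weight}
e^{\Ham_{t_n}(G)}=\prod_k\big((k-1)!\,\lambda_{k,n}n^{1-k}\big)^{M_k/k}\prod_ve^{V_n(x(v))}.
\end{equation}

Give each vertex $v$ exactly $x_k(v)$ labelled half-edges of type $k$. A \emph{configuration} partitions the half-edges of each type $k$ into blocks of size $k$. The number of configurations is
\[
\prod_k\frac{M_k!}{(M_k/k)!\,k!^{M_k/k}},
\]
and we write $\P_{\bx}$ for the uniform measure on them. The blocks define a hypergraph, possibly with repetitions. Each $G\in\cC_n$ with profile sequence $\bx$ comes from exactly $\prod_vx(v)!$ configurations.

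Let $\mathfrak m(\bx)$ be the right side of \eqref{weight}, multiplied by the number of configurations and divided by $\prod_vx(v)!$. Then for $\cE\subseteq\cC_n$,
\begin{equation}\label{config}
\sum_{G\in\cE}e^{\Ham_{t_n}(G)}\le\sum_{\bx:\,\max_kM_k\le n^2}\mathfrak m(\bx)\,\P_{\bx}(\cE),
\end{equation}
where $\P_{\bx}(\cE)$ is the probability that the blocks are the clusters of a graph in $\cE$. Stirling's formula gives, uniformly in $M_k\ge0$,
\[
\frac{M_k!}{(M_k/k)!\,k!^{M_k/k}}\big((k-1)!\,\lambda_{k,n}n^{1-k}\big)^{M_k/k}
\asymp(\lambda_{k,n}s_k^{k-1})^{M_k}e^{-n(1-1/k)\lambda_{k,n}s_k^k}.
\]
Consequently,
\begin{equation}\label{mass}
\mathfrak m(\bx)\asymp e^{n\Phi_n(s)}\prod_vP_{n,s}(x(v)),\qquad s=s(\bx).
\end{equation}

\subsection{Proof of part (a)}

The sum in \eqref{config} involves only $n^{O(1)}$ values of $(M_k)$, and hence of $s$. For each of them, the products in \eqref{mass} sum to at most one. With Lemma \ref{lem:reduce}, this gives $Z_n\le e^{n\Psi+o(n)}$.

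For the lower bound take $t_n=\gamma_n$, and fix $s^\star\in\Opt$. If $\cK$ is empty, the empty graph suffices. Otherwise let $\mathcal X$ be the set of profile sequences such that, for all $k\in\cK$,
\[
k\mid M_k,\qquad |M_k-n\lambda_k(s_k^\star)^k|\le n^{2/3},\qquad \sum_v|x(v)|^2\le Cn,
\]
where $C$ is a large constant. Under $P_{s^\star}^{\otimes n}$, the last two conditions hold with probability tending to one. Since $P_{s^\star}$ has full support, the divisibility conditions hold with probability tending to $\prod_k1/k$.

On $\mathcal X$ we have $s(\bx)\to s^\star$ uniformly, $M_k=O(n)$ and $\sum_v\omega(x(v))=O(n)$. So we may replace $(\lambda_{k,n},V_n,s)$ by $(\lambda_k,V,s^\star)$ in \eqref{mass} at the cost of a factor $e^{o(n)}$. This yields
\[
\sum_{\bx\in\mathcal X}\mathfrak m(\bx)\ge e^{n\Psi-o(n)}.
\]

It remains to remove short cycles. In a configuration, a \emph{defect} consists of $1\le\ell\le4$ vertices $v_1,\dots,v_\ell$ and $2\ell$ distinct half-edges $a_i,b_i$ at $v_i$, such that each pair $b_i,a_{i+1}$ lies in one block (indices modulo $\ell$). A configuration without defects gives a graph in $\cC_n$. For $\bx\in\mathcal X$, any $\ell$ specified disjoint pairs each lie in a block with probability $O(n^{-\ell})$. The expected number of defects is therefore
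\[
\sum_{\ell\le4}O\bigg(n^{-\ell}\Big(\sum_v|x(v)|^2\Big)^\ell\bigg)=O(1).
\]
Thus at least half of the configurations have $O(1)$ defects. Deleting the blocks involved gives a graph in $\cC_n$.

This deletion does not increase $\omega$, and it changes $\psi$ at only $O(1)$ vertices. So it decreases \eqref{weight} by at most a constant factor. Each graph arises in this way from at most $n^{O(1)}$ hypergraphs with repetitions, and each of those arises from at most $\prod_vx(v)!$ configurations. Hence
\[
Z_n\ge n^{-O(1)}\sum_{\bx\in\mathcal X}\mathfrak m(\bx)\ge e^{n\Psi-o(n)}.\qed
\]

\subsection{Proof of part (b)}

For $G\in\cC_n$, define the \emph{type} of a vertex $v$ to be the following rooted structure, up to isomorphism: all cliques that contain a vertex within distance $r$ of $v$, together with the profiles of all their vertices. Make the same definition for configurations and for $\bT_s$. The type determines the ball of radius $r$.

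Let $\pi_s(T)$ be the probability that the root of $\bT_s$ has type $T$. It is continuous in $s\in\Opt$. By compactness, there is a finite set $\cT$ of tree-like types with $\pi_s(\cT)\ge1-\eps/2$ for all $s\in\Opt$.

Let $N_T$ count the vertices of type $T$, and let $\delta>0$ be small. Call $G\in\cC_n$ \emph{good} if some $s\in\Opt$ satisfies
\begin{equation}\label{good}
|M_k/n-\lambda_ks_k^k|\le\delta\quad(k\in\cK),\qquad N_T/n\ge\pi_s(T)-\delta\quad(T\in\cT).
\end{equation}
Let $\cE$ be the set of graphs in $\cC_n$ that are not good. We claim that
\begin{equation}\label{bad}
\sum_{G\in\cE}e^{\Ham_{t_n}(G)}\le e^{n(\Psi-c)}.
\end{equation}

To prove this, use \eqref{config} and \eqref{mass}, and fix $\delta_1>0$ small in terms of $\delta$ and $\cT$. Values of $s(\bx)$ at distance more than $\delta_1$ from $\Opt$ have $\Phi_n(s)\le\Psi-c$. So consider a fixed value of $s$ within $\delta_1$ of some $s^\star\in\Opt$. For this value $M_k\asymp n$, and the first condition in \eqref{good} holds with $s^\star$.

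Only finitely many profiles occur in $\cT$. By Hoeffding's inequality, outside a set of $P_{n,s}^{\otimes n}$-probability $e^{-cn}$, their empirical frequencies $\hat P(x)$ are within $\delta_1$ of $P_{n,s}(x)$. Fix $\bx$ with this property.

Explore a uniform configuration from a uniform root. The root has profile $x$ with probability $\hat P(x)$. A half-edge of type $k$ is joined to a new vertex of profile $x$ with probability $nx_k\hat P(x)/M_k+O(1/n)$. For $T\in\cT$ only boundedly many half-edges are revealed. Comparing with the definition of $\bT_{s^\star}$, we get
\[
\E_{\bx}N_T\ge n\big(\pi_{s^\star}(T)-\delta/2\big)
\]
if $\delta_1$ is small and $n$ is large.

All vertices in $T$ have bounded degree. Hence any given vertex belongs to the explored structure of only $O_T(1)$ roots of type $T$. Exchanging two half-edges therefore changes $N_T$ by $O_T(1)$. A configuration is generated by one uniform permutation of the half-edges of each type, so Azuma's inequality \cite{AS} gives $\P_{\bx}(\cE)\le e^{-cn}$. This proves \eqref{bad}.

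Apply Lemma \ref{lem:reduce} to $\cE$ and to $\cC_n$, and divide by $Z_n=e^{n\Psi+o(n)}$. With probability at least $1-e^{-cn}$, the graph $\bG^\circ$ is good and $\edges(\bG)-\edges(\bG^\circ)\le\delta n$. For small $\delta$, this gives (i).

An endpoint of an edge of $\bG\setminus\bG^\circ$ belongs to the explored structure of only $O_\cT(1)$ vertices whose type in $\bG^\circ$ lies in $\cT$. All other vertices with type in $\cT$ have the same ball of radius $r$ in $\bG$ as in $\bG^\circ$. By \eqref{good}, the total variation distance in (ii) is at most $\eps/2+O_\cT(\delta)$. This is at most $\eps$ for small $\delta$. \qed

\begin{remark}\label{rmk:cap}
Theorem \ref{thm:main} also holds with $\gamma_n=0$ if \eqref{ergm} is restricted to graphs of maximum degree at most $\Delta_n$, where $\log n\le\Delta_n\le n^{o(1)}$. Indeed, in Lemma \ref{lem:reduce} we then have $R(G'')\le\Delta_n\edges(G'')$. With $\delta=n^{-\eta'/4}$ as there, this gives $(1-\delta)^{R(G'')}\ge e^{-\edges(G'')}$, so no repulsion is needed. In the lower bound, the Poisson tails of $P_{s^\star}$ show that all degrees are at most $\log n$ with probability tending to one.
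\end{remark}

\section{Geometrically weighted models: proofs of Corollaries \ref{cor:pure} and \ref{cor:gw}}\label{sec:gw}

\begin{proof}[Proof of Corollary \ref{cor:pure}]
We use the notation of Section \ref{sec:attr}, with $\eps=1$.

For (b), recall that $f_\rho(j)\uparrow1/(1-\rho)$. So there is a fixed $j$ with $\liminf\beta_nf_\rho(j)/\log\log n>1$. For every fixed $d$ we then have $\Lambda\ge q_j/\bar q_j\to\infty$, and \eqref{attr.main} gives $\P(\edges(\bG)\le dn)\to0$.

For (a), there is $\delta>0$ such that $q_j\le e^a(\log n)^{1-\delta}/n$ for all $j$ and all large $n$. Since $\max(d,L)\ge\frac12\log n$,
\[
\max_j\frac{q_j}{\bar q_j}\le\zeta:=e^a\max\big\{1/d,\ 2(\log n)^{-\delta}\big\}.
\]
Let $d_0$ be a large constant and $d_0\le d\le p_0n$. By Lemma \ref{lem:count} and $Z_n\ge e^{-Bn}$,
\[
\P\big(dn/2<\edges(\bG)\le dn\big)\le e^{2Bn}C^{dn}\zeta^{dn/2}\le e^{-dn}
\]
for large $n$. Sum this over $d=2^id_0$. The event $\edges(\bG)>p_0n^2/2$ has probability at most $e^{2Bn}2^{n^2}(e^a\log n/n)^{p_0n^2/2}$, which tends to zero. Thus $\edges(\bG)\le d_0n$ with probability tending to one. The statement about triangles now follows from Theorem \ref{thm:attr}.
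\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gw}]
For $j\ge1$ let $h(j)=(j+2)f_\rho(j)/j$. Since $f_\rho(j+1)=f_\rho(j)+\rho^j$, the difference $h(j+1)-h(j)$ has the same sign as $j(j+3)\rho^j-2f_\rho(j)$. This is the opposite of the sign of
\[
S_j(\rho):=\sum_{i=1}^j\big(\rho^{-i}-i-1\big).
\]
The function $S_j$ is strictly decreasing, and by \eqref{rhok} it vanishes at $\rho_{j+2}$.

The summand is strictly convex in $i$ and vanishes at $i=0$. So $S_j(\rho)=0$ implies $S_{j+1}(\rho)>0$, and the $\rho_k$ are strictly increasing. They tend to $1$, because $S_j(\rho)\to\infty$ as $j\to\infty$ for each $\rho<1$.

For $\rho\in(\rho_{k-1},\rho_k)$, it follows that $h$ is strictly increasing up to $j=k-2$ and strictly decreasing afterwards. Its maximum is $h(k-2)=1/\beta_c$. Now $\theta_n(0)=a$, and for $j\ge1$,
\[
\theta_n(j)=a+b_nf_\rho(j)-\frac j{j+2}\big(1-\beta_ch(j)\big)\log n.
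\]
The coefficient of $-\log n$ vanishes at $j=k-2$. It is positive for every other $j\ge1$, and bounded away from zero for $j>k-2$. So in cases (a) and (b), Assumption \ref{assume} holds with $J=k-2$ and the stated $\cK$. In case (c) we have $\theta_n^+\to\infty$, and \eqref{nec1} applies.

For (d), write profiles as $(x_2,x_k)$. For $s\in\Opt$ and $\ell\in\{2,k\}$, put $y_\ell=\lambda_\ell s_\ell^{\ell-1}$ and $m_\ell=\lambda_\ell s_\ell^\ell$. By \eqref{Ps},
\[
\log\frac{i!\,P_s(i,0)}{P_s(0,0)}=i\log y_2+\xi f_{\rho'}(i)-\gamma\binom i2,\qquad
\log\frac{P_s(0,1)}{P_s(0,0)}=\log y_k+\xi f_{\rho'}(k-1).
\]
The third difference of the first expression at $i=0$ is $\xi(1-\rho')^2$, which determines $\xi$. The second and first differences then determine $\gamma$ and $y_2$, and the second identity determines $y_k$. Finally $\lambda_\ell=y_\ell^\ell/m_\ell^{\ell-1}$, and \eqref{lambda} gives $a$ and $b$.

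Thus a single continuous function of five probabilities $P_s(x)$ and of $m_2,m_k$ returns the true parameters, for every $s\in\Opt$. Evaluate this function at the corresponding neighborhood frequencies and clique counts of $\bG$. By Theorem \ref{thm:main}(b) and the compactness of $\Opt$, the resulting estimator is consistent.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and J. H. Spencer. \emph{The Probabilistic Method}, 4th ed. Wiley, 2016.

\bibitem{BBS} S. Bhamidi, G. Bresler and A. Sly. Mixing time of exponential random graphs. \emph{Ann. Appl. Probab.} 21 (2011), 2146--2170.

\bibitem{BGLZ} B. B. Bhattacharya, S. Ganguly, E. Lubetzky and Y. Zhao. Upper tails and independence polynomials in random graphs. \emph{Adv. Math.} 319 (2017), 313--347.

\bibitem{BJR} B. Bollob\'as, S. Janson and O. Riordan. Sparse random graphs with clustering. \emph{Random Structures Algorithms} 38 (2011), 269--323.

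\bibitem{BC} C. Bordenave and P. Caputo. Large deviations of empirical neighborhood distribution in sparse random graphs. \emph{Probab. Theory Related Fields} 163 (2015), 149--222.

\bibitem{CHH1} S. Chakraborty, R. van der Hofstad and F. den Hollander. Sparse random graphs with many triangles. arXiv:2112.06526.

\bibitem{CHH2} S. Chakraborty, R. van der Hofstad and F. den Hollander. Tame sparse exponential random graphs. Preprint, 2024.

\bibitem{ChDi} S. Chatterjee and P. Diaconis. Estimating and understanding exponential random graph models. \emph{Ann. Statist.} 41 (2013), 2428--2461.

\bibitem{Chin} B. Chin. A first order phase transition for lower tails in sparse random graphs. arXiv:2610.27457.

\bibitem{CoDe} N. A. Cook and A. Dembo. Typical structure of sparse exponential random graph models. \emph{Ann. Appl. Probab.} 34 (2024). arXiv:2208.06397.

\bibitem{HLM} P. van der Hoorn, G. Lippner and E. Mossel. Regular graphs with many triangles are structured. \emph{Electron. J. Combin.} 29 (2022).

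\bibitem{HL} D. Huang and S. Li. The lower tail of triangle counts in sparse random graphs. arXiv:2610.32879.

\bibitem{Hunter} D. R. Hunter. Curved exponential family models for social networks. \emph{Social Networks} 29 (2007), 216--230.

\bibitem{HH} D. R. Hunter and M. S. Handcock. Inference in curved exponential family models for networks. \emph{J. Comput. Graph. Statist.} 15 (2006), 565--583.

\bibitem{KHM} P. N. Krivitsky, M. S. Handcock and M. Morris. Adjusting for network size and composition effects in exponential-family random graph models. \emph{Stat. Methodol.} 8 (2011), 319--339.

\bibitem{KK} P. N. Krivitsky and E. D. Kolaczyk. On the question of effective sample size in network modeling: an asymptotic inquiry. \emph{Statist. Sci.} 30 (2015), 184--198.

\bibitem{LuZh} E. Lubetzky and Y. Zhao. On replica symmetry of large deviations in random graphs. \emph{Random Structures Algorithms} 47 (2015), 109--146.

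\bibitem{Muk} S. Mukherjee. Degeneracy in sparse ERGMs with functions of degrees as sufficient statistics. \emph{Bernoulli} 26 (2020), 1016--1043.

\bibitem{Newman} M. E. J. Newman. Random graphs with clustering. \emph{Phys. Rev. Lett.} 103 (2009), 058701.

\bibitem{Sch} M. Schweinberger. Instability, sensitivity, and degeneracy of discrete exponential families. \emph{J. Amer. Statist. Assoc.} 106 (2011), 1361--1370.

\bibitem{SH} M. Schweinberger and M. S. Handcock. Local dependence in random graph models: characterization, properties and statistical inference. \emph{J. R. Stat. Soc. Ser. B} 77 (2015), 647--676.

\bibitem{SPRH} T. A. B. Snijders, P. E. Pattison, G. L. Robins and M. S. Handcock. New specifications for exponential random graph models. \emph{Sociol. Methodol.} 36 (2006), 99--153.

\bibitem{Strauss} D. Strauss. On a general class of models for interaction. \emph{SIAM Rev.} 28 (1986), 513--527.

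\end{thebibliography}

\end{document}
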